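\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Short proofs of balance bounds for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao extended the $1/3$-$2/3$ Conjecture from posets to convex subsets of finite Weyl groups, and proved that the \emph{balance constant} of such a set, if it is not a singleton, is at least $1/(2e^{12})$. We give a short proof of the stronger bound $1/(2e)$, valid in every finite Coxeter group. The proof replaces order polytopes by an exponential measure on a cone, and does not use the classification of root systems.

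We also shorten the proofs of the two cases in which Gaetz and Gao obtained the bound $1/3$. For generalized semiorders, a one-paragraph argument replaces a case analysis and a computer search, giving the type-independent proof they asked for.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Balance constants for posets}

The \emph{balance constant} $b(P)$ of a finite poset $P$ is the largest $b$ for which some two elements appear in each of their two possible orders in at least a fraction $b$ of the linear extensions. The $1/3$-$2/3$ Conjecture (see \cite{Linial}) asserts that $b(P)\geq\frac13$ unless $P$ is a chain.

The first positive constant, $3/11$, was obtained by Kahn and Saks \cite{KS} from the Alexandrov--Fenchel inequalities. It was raised to $(5-\sqrt5)/10$ by Brightwell, Felsner, and Trotter \cite{BFT}, and very slightly further by Aires, Chan, Pak, and Panova \cite{ACPP}. Easier arguments, based on the Brunn--Minkowski theorem and an idea of Gr\"unbaum \cite{Grunbaum}, give $1/e^2$ (Karzanov and Khachiyan \cite{KK}) and $1/(2e)$ (Kahn and Linial \cite{KL}).

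\subsection{Convex subsets of Coxeter groups}

The linear extensions of a poset form a convex subset of the symmetric group. This led Gaetz and Gao \cite{GG} to define, for a finite nonempty convex subset $C$ of any Coxeter group and a reflection $t$,
\[
\delta_C(t)=\frac{|\{w\in C \: | \: \ell(wt)<\ell(w)\}|}{|C|},
\qquad
b(C)=\max_t\min(\delta_C(t),1-\delta_C(t)).
\]
They conjectured that $b(C)\geq\frac13$ in finite Weyl groups whenever $|C|>1$. Their main general result \cite[Theorem 5.1]{GG} bounds $b(C)$ below by an absolute positive constant in this setting. Our purpose is to give a simple proof of it, in the following stronger form.

\begin{theorem}\label{thm:main}
If $C$ is a convex subset of a finite Coxeter group and $|C|>1$, then
\[
b(C)\geq\frac{1}{2e}.
\]
\end{theorem}

The explicit bounds in \cite[Theorems 5.8 and 5.10]{GG} all have the form $1/(2e^{\kappa})$ with $\kappa\geq1$, so Theorem~\ref{thm:main} implies each of them. There $\kappa=1$ in types $A$, $B$, and $C$, while $\kappa=4,8,12,\frac{21}{2},\frac72$ in types $D,E_6,E_7,E_8,F_4$ respectively.

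The proof in \cite{GG} is the only earlier one we know of. It builds a polytope from alcoves, locates its centroid in terms of the coefficients of the highest root, and compares the polytope with an extremal double cone. The resulting constant is then bounded using the classification, and a second polytope is needed to reach $1/(2e)$ in types $B$ and $C$. We keep the plan, common to \cite{KS,KL,GG}, of cutting along a hyperplane close to a centroid. The remaining steps are replaced by two lemmas of a few lines each, one proved with the triangle inequality and the other with Jensen's inequality. As in \cite{KL,GG}, the one geometric input is the Brunn--Minkowski theorem, which we use in Pr\'ekopa's functional form.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:uniform} proves Theorem~\ref{thm:main}. The last two sections are independent of that proof, and give short proofs of the other two principal theorems of \cite{GG}: the bound $\frac13$ for fully commutative intervals (Section~\ref{sec:fc}) and for generalized semiorders (Section~\ref{sec:semiorders}).

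\section{Background on convex sets and chambers}\label{sec:background}

The material in this section is standard; see \cite{BB,Humphreys}.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with length function $\ell$, set of reflections $T$, and Coxeter diagram $\Gamma$. An element $w$ is determined by its \emph{inversion set} $T_R(w)=\{t\in T \: | \: \ell(wt)<\ell(w)\}$. The left weak order interval $[\id,w]_L$ consists of the products of suffixes of reduced words for $w$. A set $C\subseteq W$ is \emph{convex} if it contains every shortest path between two of its elements in the graph with edges $\{w,sw\}$, $s\in S$.

\begin{theorem}[Tits \cite{Tits}; see also \cite{BW}]\label{thm:tits}
A nonempty set $C\subseteq W$ is convex if and only if $C=\{w \: | \: D\subseteq T_R(w)\subseteq A\}$ for some $D\subseteq A\subseteq T$.
\end{theorem}

If $\id\in C$, then $D=\emptyset$. Since $T_R(s)=\{s\}$ for $s\in S$, it follows that
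\begin{equation}\label{eq:simple}
\text{if $\id,w\in C$ and $s\in S\cap T_R(w)$, then $s\in C$.}
\end{equation}

\subsection{Finite Coxeter groups and root systems}

Suppose $W$ is finite. Realize it as the reflection group of a root system $\Phi$, not necessarily crystallographic, spanning a Euclidean space $E$ of dimension $r$. Write $\Phi^+$ and $\Phi^-$ for the positive and negative roots, $\alpha_1,\ldots,\alpha_r$ for the simple roots, and $s_i=s_{\alpha_i}$. For $\beta\in\Phi^+$ we have $s_\beta\in T_R(w)$ if and only if $w\beta\in\Phi^-$. In that case we say that $w$ \emph{inverts} $\beta$. We abbreviate $\delta_C(s_\beta)$ to $\delta_C(\beta)$.

The closed \emph{chambers} are
\[
R_{\id}=\{x\in E \: | \: \langle\beta,x\rangle\geq0\text{ for all }\beta\in\Phi^+\},
\qquad R_w=w^{-1}R_{\id}.
\]
They cover $E$ and have disjoint interiors, and $w$ inverts $\beta$ exactly when $\langle\beta,x\rangle<0$ on the interior of $R_w$. So if $C$ is convex, Theorem~\ref{thm:tits} shows that
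\[
K=\bigcup_{w\in C}R_w
\]
is a closed convex cone. For $u\in W$, the set $Cu^{-1}$ is convex and its cone is $uK$. As $u$ permutes the reflecting hyperplanes, $b(Cu^{-1})=b(C)$.

\section{A uniform bound for finite Coxeter groups}\label{sec:uniform}

In Section~\ref{sec:median} we give a criterion for a hyperplane to split a log-concave measure evenly. In Section~\ref{sec:measure} we attach such a measure to $C$, and in Section~\ref{sec:proof} we find a reflecting hyperplane meeting the criterion.

\subsection{A bound for log-concave measures}\label{sec:median}

A nonnegative function $g$ is \emph{log-concave} if $g(\theta x+(1-\theta)y)\geq g(x)^\theta g(y)^{1-\theta}$ for all $x,y$ and $0<\theta<1$.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}]\label{thm:prekopa}
If $g(x,t)$ is log-concave on $\R^r\times\R$ and integrable in $x$ for each $t$, then $t\mapsto\int g(x,t)\,dx$ is log-concave.
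\end{theorem}

Gr\"unbaum's inequality (see \cite{Grunbaum} and \cite[Lemma 5.4]{LV}) says that a log-concave distribution has mass at least $1/e$ on each side of its mean. The next lemma is this inequality applied to the two halves cut off by the median, which accounts for the constant $\frac12\cdot\frac1e$. We include the known derivation from Jensen's inequality.

\begin{lemma}\label{lem:median}
Let $X$ be a random vector with a log-concave density, let $Z=f(X)$ for a nonzero linear functional $f$, and let $m$ be a median of $Z$. If $|\Ex Z|<\Ex|Z-m|$, then $\Prob(Z<0)$ and $\Prob(Z>0)$ are both at least $1/(2e)$.
\end{lemma}
\begin{proof}
Let $\mu_-=\Ex[Z\mid Z\leq m]$ and $\mu_+=\Ex[Z\mid Z\geq m]$. Then $\Ex Z=\frac12(\mu_++\mu_-)$ and $\Ex|Z-m|=\frac12(\mu_+-\mu_-)$, so the hypothesis gives $\mu_-<0$.

The function $F(t)=\Prob(Z\leq t)$ is log-concave, by Theorem~\ref{thm:prekopa} applied to the density of $X$ times the indicator of the half-space $\{(x,t) \: | \: f(x)\leq t\}$. As $F$ is continuous, $F(Z)$ is uniform on $[0,\frac12]$ given $Z\leq m$. By Jensen's inequality,
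\[
\log F(\mu_-)\geq\Ex[\log F(Z)\mid Z\leq m]=2\int_0^{1/2}\log q\,dq=\log\frac1{2e}.
\]
Hence $\Prob(Z<0)\geq F(\mu_-)\geq1/(2e)$. For the other bound, replace $f$ by $-f$.
\end{proof}

\subsection{An exponential measure on the cone}\label{sec:measure}

Consider the $W$-invariant norm
\[
N(x)\coloneqq\sum_{\beta\in\Phi^+}|\langle\beta,x\rangle|.
\]
Write $\sum_{\beta\in\Phi^+}\beta=\sum_ic_i\alpha_i$. Every $c_i$ is positive, so we may use $x_i\coloneqq c_i\langle\alpha_i,x\rangle$ as linear coordinates on $E$. In these coordinates $R_{\id}$ is the nonnegative orthant, and
\begin{equation}\label{eq:norm}
x_1+\cdots+x_r=\sum_{\beta\in\Phi^+}\langle\beta,x\rangle\leq N(x),
\quad\text{with equality exactly on $R_{\id}$.}
\end{equation}

Given a convex set $C$ with cone $K$, let $X=(X_1,\ldots,X_r)$ be a random point of $K$ with density proportional to $e^{-N(x)}$. This density is log-concave. It gives the same mass to every chamber of $K$, so
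\begin{equation}\label{eq:delta}
\delta_C(\alpha_i)=\Prob(X_i<0).
\end{equation}
Under the density $e^{-N(x)}=e^{-x_1}\cdots e^{-x_r}$ on $R_{\id}$, each coordinate has mean $1$, so $N$ has mean $r$. By invariance $N$ has mean $r$ on every chamber, and therefore
\begin{equation}\label{eq:mean}
\Ex N(X)=r.
\end{equation}

The advantage of a cone over a polytope is that it can be translated into itself. The estimate for translates of $e^{-N}$ used below is familiar in other contexts, for example \cite{HT}. We write $y_+=\max(y,0)$.

\begin{lemma}\label{lem:translate}
Let $f$ be a linear functional, and suppose that $f(z)=N(z)=1$ for some $z\in K$. Then for all $a\in\R$,
\[
\Ex(f(X)-a)_+\geq\Prob(f(X)\geq a).
\]
\end{lemma}
\begin{proof}
Let $t\geq0$. Since $K$ is a convex cone, the translation $x\mapsto x+tz$ maps $K\cap\{f\geq a\}$ into $K\cap\{f\geq a+t\}$. It preserves volume, and $N(x+tz)\leq N(x)+t$. Thus
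\[
\Prob(f(X)\geq a+t)\geq e^{-t}\,\Prob(f(X)\geq a).
\]
Now integrate over $t\geq0$.
\end{proof}

\subsection{Finding a balanced root}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The centroid $\Ex X$ lies in $K$, hence in $R_u$ for some $u\in C$. Replacing $C$ by $Cu^{-1}$, and so $X$ by $uX$, we may assume that $\id\in C$ and $\Ex X\in R_{\id}$.

Since $|C|>1$, the point $X$ lies outside $R_{\id}$ with positive probability. By (\ref{eq:norm}) and (\ref{eq:mean}), the nonnegative numbers $\Ex X_1,\ldots,\Ex X_r$ have sum less than $r$. Fix $i$ with
\[
0\leq\Ex X_i<1.
\]

Let $z\in R_{\id}\subseteq K$ have $i$-th coordinate $1$ and all other coordinates $0$. Then $N(z)=1$ by (\ref{eq:norm}). If $X_i\geq0$ almost surely, Lemma~\ref{lem:translate} with $f=x_i$ and $a=0$ would give $\Ex X_i\geq1$. So some element of $C$ inverts $\alpha_i$, and $s_i\in C$ by (\ref{eq:simple}). Therefore $K$ also contains $s_iz$, which has norm $N(s_iz)=1$ and $i$-th coordinate $-1$.

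Let $m$ be a median of $X_i$. Applying Lemma~\ref{lem:translate} with $(f,z,a)$ equal to $(x_i,z,m)$ and to $(-x_i,s_iz,-m)$, we get
\[
\Ex|X_i-m|=\Ex(X_i-m)_++\Ex(m-X_i)_+\geq\tfrac12+\tfrac12>|\Ex X_i|.
\]
By Lemma~\ref{lem:median} and (\ref{eq:delta}), both $\delta_C(\alpha_i)$ and $1-\delta_C(\alpha_i)$ are at least $1/(2e)$.
\end{proof}

\begin{remark}
The dependence on type in \cite{GG} comes from estimating all roots by means of the largest and smallest coefficients of the highest root. Here, once the centroid has been moved into $R_{\id}$, the mean and the spread of $\langle\alpha_i,X\rangle$ are both measured in the same unit $1/c_i$. The numbers $c_i$ are never compared with each other.
\end{remark}

\begin{ex}
In type $A_2$, let $C=\{\id,s_1,s_2\}$. On the three chambers of $K$, the coordinate $X_1$ is distributed as $Y$, $-Y$, and $Y+Y'$, where $Y,Y'$ are independent exponential variables of mean $1$. So $\Ex X_1=\frac23$, and likewise $\Ex X_2=\frac23$. The proof may select either simple root, and $\delta_C(\alpha_1)=\delta_C(\alpha_2)=\frac13$.
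\end{ex}

\section{Fully commutative intervals}\label{sec:fc}

Linial \cite{Linial} proved the $1/3$-$2/3$ Conjecture for posets of width two. To state the generalization, call $w\in W$ \emph{fully commutative} if any two of its reduced words are related by exchanges of consecutive commuting letters. In this section $W$ may be infinite.

\begin{theorem}[Gaetz--Gao {\cite[Theorem 3.4]{GG}}]\label{thm:fc}
If $\Gamma$ is a forest and $w\neq\id$ is fully commutative, then $b([\id,w]_L)\geq\frac13$.
\end{theorem}

The ingredients below are those of \cite{GG}. The only change is that one extremal choice takes the place of their auxiliary directed graph.

\subsection{Heaps and order ideals}

Fix a reduced word $w=\sigma(n)\cdots\sigma(2)\sigma(1)$. The inversions of $w$ are the $n$ distinct reflections $t_j=\sigma(1)\cdots\sigma(j)\cdots\sigma(1)$. The \emph{heap} $H$ is the partial order on $\{1,\ldots,n\}$ generated by the relations $j\prec k$ for which $j<k$ and the \emph{labels} $\sigma(j),\sigma(k)$ are equal or adjacent in $\Gamma$.

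\begin{prop}[Stembridge \cite{Stembridge}]
If $w$ is fully commutative, its reduced words, read from right to left, are exactly the label sequences of the linear extensions of $H$.
\end{prop}

Any two linear extensions are related by exchanges of consecutive incomparable elements. Such an exchange is a commutation, and does not change the reflection attached to any element of $H$. So the suffix given by an initial segment $I$ of a linear extension has inversion set $\{t_j \: | \: j\in I\}$. This identifies $C=[\id,w]_L$ with the set of order ideals of $H$, and $\delta_C(t_j)$ with the fraction $p(j)$ of order ideals containing $j$.

We need only two properties of $H$:
\begin{itemize}
\item[(a)] elements with the same label are comparable;
\item[(b)] if $y$ covers $z$, then $\sigma(y)$ and $\sigma(z)$ are adjacent in $\Gamma$.
\end{itemize}
Both follow from the definition. In (b) the labels cannot be equal, because $z$ and $y$ are consecutive in some linear extension, whose word is reduced.

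\subsection{Finding a balanced element}

\begin{proof}[Proof of Theorem~\ref{thm:fc}]
Suppose that $p$ takes no value in $[\frac13,\frac23]$, and let $I$ be the order ideal $\{x\in H \: | \: p(x)>\frac23\}$. Choose a root in each component of $\Gamma$. Among all maximal elements of $I$ and minimal elements of $H\setminus I$, choose one, $y$, whose label has the greatest depth (distance from its root). Passing to the dual poset preserves (a) and (b) and replaces $p$ by $1-p$, so we may assume that $y$ is minimal in $H\setminus I$.

Suppose $y$ covers $z$. Then $z\in I$, so there is a saturated chain from $z$ up to a maximal element $x$ of $I$. No element of this chain has label $\sigma(y)$: it would differ from $z$ by (b), and would lie below $y$ by (a) and the fact that $y\notin I$, contradicting that $y$ covers $z$. By (b), the labels on the chain therefore form a walk in $\Gamma$ avoiding $\sigma(y)$. If $\sigma(z)$ were a child of $\sigma(y)$, then $\sigma(x)$ would be a proper descendant of $\sigma(y)$, contrary to the choice of $y$. So $\sigma(z)$ is the parent of $\sigma(y)$. By (a), it follows that $y$ covers at most one element.

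Let $q$ be the fraction of order ideals containing everything strictly below $y$. Either $q=1$, or $q=p(z)$ for the unique $z$ covered by $y$, so $q>\frac23$. Adding $y$ to those of these ideals which lack it is an injection, so $q-p(y)\leq p(y)$. Thus $p(y)>\frac13$. But $y\notin I$ forces $p(y)<\frac13$, a contradiction.
\end{proof}

\section{Generalized semiorders}\label{sec:semiorders}

Brightwell \cite{Brightwell} proved the $1/3$-$2/3$ Conjecture for semiorders. To state the generalization, let $\Phi$ be crystallographic. Then $s_\alpha\beta=\beta-\langle\beta,\alpha^\vee\rangle\alpha$ with $\langle\beta,\alpha^\vee\rangle\in\mathbb{Z}$, where $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. In the \emph{root poset} on $\Phi^+$ we have $\beta\leq\gamma$ when $\gamma-\beta$ is a nonnegative combination of simple roots.

\begin{defin}[Gaetz--Gao \cite{GG}]
The \emph{generalized semiorder} $W^A$ of an order ideal $A$ of the root poset is the set of $w\in W$ which invert no root of $\Phi^+\setminus A$.
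\end{defin}

\begin{theorem}[Gaetz--Gao {\cite[Theorem 4.4]{GG}}]\label{thm:semiorder}
If $C=W^A$ is a generalized semiorder and $|C|>1$, then $b(C)\geq\frac13$.
\end{theorem}

The reduction to the next two lemmas is from \cite{GG}, as is the proof of the first; we repeat these for completeness. What is new is the proof of the second.

\begin{lemma}\label{lem:half}
For $C=W^A$ and every $\alpha\in\Phi^+$ we have $\delta_C(\alpha)\leq\frac12$.
\end{lemma}
\begin{proof}
Let $w\in C$ invert $\alpha$. Then $ws_\alpha$ does not, so it suffices to show that $ws_\alpha\in C$. Take $\beta\in\Phi^+\setminus A$ and let $k=\langle\beta,\alpha^\vee\rangle$. If $k\geq0$, the root $ws_\alpha\beta=w\beta+k(-w\alpha)$ is a nonnegative combination of positive roots, so it is positive. If $k<0$, then $s_\alpha\beta\geq\beta$ lies in $\Phi^+\setminus A$, and again $ws_\alpha\beta$ is positive.
\end{proof}

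\begin{lemma}\label{lem:ideal}
Every nonempty order ideal $A\subseteq\Phi^+$ contains a simple root $\alpha$ for which
\[
M_\alpha\coloneqq\{\beta\in A \: | \: s_\alpha\beta\in\Phi^+\setminus A\}
\]
has at most one element.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:semiorder}]
As $|C|>1$, the ideal $A$ is nonempty. Take $\alpha$ from Lemma~\ref{lem:ideal}. The elements $w\in C$ with $ws_\alpha\in C$ come in pairs $\{w,ws_\alpha\}$, and one member of each pair inverts $\alpha$. So there are at most $2\delta_C(\alpha)|C|$ of them.

For any other $w\in C$, there is $\gamma\in\Phi^+\setminus A$ with $ws_\alpha\gamma\in\Phi^-$. Since $\alpha$ is simple and $\gamma\neq\alpha$, the root $\beta=s_\alpha\gamma$ is positive. It is inverted by $w$, so it lies in $A$, and hence in $M_\alpha$. Therefore
\[
1\leq2\delta_C(\alpha)+\sum_{\beta\in M_\alpha}\delta_C(\beta).
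\]
As $|M_\alpha|\leq1$, some value of $\delta_C$ is at least $\frac13$. By Lemma~\ref{lem:half} it is at most $\frac12$.
\end{proof}

In \cite[Lemma 4.6]{GG}, Lemma~\ref{lem:ideal} is checked separately in the classical types and by computer in the exceptional ones. Instead we add up the roots in $A$. The analogous sums over upper order ideals are a known tool; see Panyushev \cite[Theorem 2.4]{Panyushev}, where they are shown to be dominant.

\begin{proof}[Proof of Lemma~\ref{lem:ideal}]
Let $\lambda=\sum_{\beta\in A}\beta\neq0$. Since $A$ is an order ideal, $\lambda$ is a nonnegative combination of the simple roots in $A$. As $\langle\lambda,\lambda\rangle>0$, one of these, $\alpha$, has $\langle\lambda,\alpha^\vee\rangle>0$. The reflection $s_\alpha$ permutes $A\setminus(\{\alpha\}\cup M_\alpha)$, so the sum of this set is orthogonal to $\alpha$. For $\beta\in M_\alpha$ we cannot have $s_\alpha\beta\leq\beta$, so the integer $\langle\beta,\alpha^\vee\rangle$ is negative. Thus
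\[
0<\langle\lambda,\alpha^\vee\rangle=2+\sum_{\beta\in M_\alpha}\langle\beta,\alpha^\vee\rangle\leq2-|M_\alpha|.\qedhere
\]
\end{proof}

\end{document}
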